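\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\Nn}{\mathcal{N}}
\newcommand{\Ww}{\mathcal{W}}
\newcommand{\Zz}{\mathcal{Z}}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\se}{\stackrel{s}{\hookrightarrow}}

\title{A short proof that the ghost stairs stabilize}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cristofaro-Gardiner, Hind and McDuff proved that symplectic folding is optimal for embeddings of $E(1,x)\times\C^k$ into $B^4(\mu)\times\C^k$ when $x$ is one of the Fibonacci ratios $8,\frac{55}{8},\frac{377}{55},\dots$. We give a short proof that uses only closed holomorphic spheres. The spheres (i) are written down from polynomial solutions of $XYZ=X^3+Y^3+1$, (ii) persist under deformation by a degree argument, and (iii) have large area by Lelong's inequality. No symplectic field theory, embedded contact homology, automatic transversality or blowing up is needed.
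\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Background}

Give $\C^m$ its standard symplectic form $\om_0$, and put
\[
E(a_1,\dots,a_m)=\Bigl\{\pi\sum_i \frac{|z_i|^2}{a_i}<1\Bigr\},\qquad B^{2m}(\mu)=E(\mu,\dots,\mu).
\]
Writing $\se$ for a symplectic embedding, the stabilized embedding function is
\[
c_k(x)=\inf\bigl\{\mu \;\big|\; E(1,x)\times\C^k\se B^4(\mu)\times\C^k\bigr\},\qquad x\ge1.
\]
McDuff and Schlenk \cite{MSc} determined $c_0$. On $[1,\tau^4]$, where $\tau$ is the golden ratio, its graph is an infinite staircase, and Cristofaro-Gardiner and Hind \cite{CGH} showed that every $c_k$ agrees with $c_0$ there. For larger $x$ the extra dimensions help. Hind's folding construction \cite{Hi} gives
\begin{equation}\label{eq:fold}
c_k(x)\le\frac{3x}{x+1},\qquad x\ge1,\quad k\ge1,
\end{equation}
the passage from compact subsets to the whole product being due to Pelayo and V\~u Ng\d{o}c \cite{PV}. As in all earlier work on this problem, we quote \eqref{eq:fold}. What has to be proved is the matching lower bound.

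\subsection{The ghost stairs}

The even index Fibonacci numbers $1,3,8,21,55,\dots$ are given by
\begin{equation}\label{eq:h}
h_0=0,\qquad h_1=1,\qquad h_{j+1}=3h_j-h_{j-1}.
\end{equation}
At the points $b_n=h_{2n+3}/h_{2n+1}$, $n\ge0$, McDuff and Schlenk found a sequence of four-dimensional obstructions, the {\em ghost stairs}, which are hidden beneath stronger ones. The main theorem of Cristofaro-Gardiner, Hind and McDuff \cite{CGHM} says that these become sharp after stabilization. It is the case $j=2n+1$ of the following statement.

\begin{theorem}\label{thm:main}
Let $j,k\ge1$ and $x=h_{j+2}/h_j$. Then $c_k(x)=\frac{3x}{x+1}$. In particular, $c_k(b_n)=\frac{3b_n}{b_n+1}$ for every $n\ge0$.
\end{theorem}

For example, $c_k(8)=\frac83$, $c_k(7)=\frac{21}{8}$ and $c_k(\frac{55}{8})=\frac{55}{21}$. The even values of $j$ cost nothing extra. They are not new either: McDuff and Siegel \cite{MSi3} have since used scattering diagrams to prove equality in \eqref{eq:fold} for all $x\ge\tau^4$.

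\subsection{Methods and relationship with earlier proofs}

Consider the irreducible nodal cubic
\[
\Nn=\{XYZ=X^3+Y^3\}\subset\CP^2 .
\]
By the holomorphic Morse lemma there are coordinates $z_1,z_2$, centered at the node $[0:0:1]$ and equal to $X/Z,\,Y/Z$ to first order, in which
\begin{equation}\label{eq:node}
\frac{XYZ-X^3-Y^3}{Z^3}=z_1z_2 .
\end{equation}
By a {\bf $(p,q)$-curve} we mean a holomorphic map $u:\CP^1=\C\cup\{\infty\}\to\CP^2$ of degree $\frac13(p+q)$ that sends $0$ to the node, and for which $z_1\circ u$ and $z_2\circ u$ vanish at $0$ to orders $p$ and $q$. The proof has two steps.

\begin{proposition}\label{prop:curves}
For each $j\ge1$ there is an $(h_{j+2},h_j)$-curve.
\end{proposition}

\begin{proposition}\label{prop:stab}
Let $p,q,d$ be positive integers with
\begin{equation}\label{eq:num}
p+q=3d,\qquad \gcd(d,q)=1,\qquad q\le d\le 3q,
\end{equation}
and suppose that there is a $(p,q)$-curve. If
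\[
E\bigl(1,\tfrac pq,\underbrace{p,\dots,p}_{k}\bigr)\se B^4(\mu)\times\C^k,
\]
then $\mu\ge p/d$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{eq:h}, the triple $(q,d,p)=(h_j,h_{j+1},h_{j+2})$ satisfies \eqref{eq:num}. The ellipsoid in Proposition~\ref{prop:stab} lies in $E(1,x)\times\C^k$. So the two propositions give $c_k(x)\ge \frac pd=\frac{3x}{x+1}$, and \eqref{eq:fold} is the reverse inequality.
\end{proof}

The proof in \cite{CGHM} stretches the neck along an ellipsoid, analyzes the limiting buildings with tools from embedded contact homology, and stabilizes the resulting punctured curve by the method of \cite{HK,CGH}. The simplest earlier proof that we know is due to McDuff and Siegel; see also the lectures \cite{Si}. In \cite[\S7.1]{MSi2} they construct the $(h_{2n+3},h_{2n+1})$-curves by applying Orevkov's birational twist \cite{O} to a seed cubic. They then invoke Theorems A(b), D and E of \cite{MSi1}. These say that a cuspidal curve forces a count of closed curves to be positive, that this count equals a count of punctured curves in the sense of symplectic field theory, and that the latter obstructs stabilized embeddings.

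We keep their idea of using closed curves with prescribed contact to the branches of $\Nn$, but we need none of these three theorems, for two reasons.
\begin{itemize}
\item The monomial map $(z_1^q,z_2^p,z_3^{pq},\dots)$ turns the ellipsoid into a ball and the contact condition into an ordinary multiplicity. The area of a closed sphere can then be estimated as in Gromov's nonsqueezing theorem \cite{G}, so punctured curves never appear.
\item We deform directly from the integrable structure on the stabilized manifold. There B\'ezout's theorem with $\Nn$ does the work of genericity, and all signs are positive because the contact condition is holomorphic. So we need not know that our curves are regular, and there is no comparison between dimensions.
\end{itemize}

The other ingredients are borrowed. The substitution that proves Proposition~\ref{prop:curves} goes back to Jacobsthal and Mordell \cite{Mo}. Koll\'ar and Villalobos-Paz \cite{KV} give it in the form used below, relate it to Orevkov's twist, and note that it generates polynomial curves of growing degree; we simply read off the contact orders from the degrees. The treatment of jets in Lemma~\ref{lem:generic} and of constant bubbles in Lemma~\ref{lem:compact} follows Cieliebak and Mohnke \cite{CM}, and the weighted inequality in Lemma~\ref{lem:compact} is a case of the ``hidden constraint'' of \cite[Prop.~C]{MSi1}. We prove all of these here. Apart from \eqref{eq:fold} and classical complex analysis, we quote only the textbook facts in \S\ref{ss:basics}.

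\section{Preliminaries}

\subsection{Polynomial solutions of a cubic equation}

\begin{proof}[Proof of Proposition~\ref{prop:curves}]
We first construct, for each $j\ge1$, polynomials $X,Y,Z\in\C[t]$ with
\begin{equation}\label{eq:cubic}
XYZ=X^3+Y^3+1,\qquad \deg X=h_j-h_{j-1},\qquad \deg Y=h_{j+1}-h_j .
\end{equation}
For $j=1$ take $(X,Y,Z)=(t,\,-t^2+t-1,\,t^3-2t^2+3t-3)$. Given a solution for $j$, put
\[
X'=Y,\qquad Y'=YZ-X^2,\qquad Z'=ZY'-XY^2 .
\]
Then $XY'=Y^3+1$, so that $YZ'=(Y'+X^2)Y'-XY^3=Y'^2+X$. Therefore
\[
X'Y'Z'=Y'^3+XY'=X'^3+Y'^3+1 .
\]
Moreover $\deg Y'=3\deg Y-\deg X=h_{j+2}-h_{j+1}$, which completes the induction.

Now write $(q,d,p)=(h_j,h_{j+1},h_{j+2})$. Then $\deg X=d-2q$ and $\deg Y=d-q$, so \eqref{eq:cubic} gives $\deg Z=d$. It also shows that $X$ and $Y$ have no common zero. Hence
\[
u(t)=\bigl[X(1/t):Y(1/t):Z(1/t)\bigr]
\]
has degree $d$. Along $u$, the functions $X/Z$ and $Y/Z$ vanish at $t=0$ to orders $2q$ and $q$, so $z_2\circ u$ vanishes to order $q$. By \eqref{eq:node} and \eqref{eq:cubic}, the product $(z_1z_2)\circ u=Z(1/t)^{-3}$ vanishes to order $3d$. Thus $z_1\circ u$ vanishes to order $3d-q=p$.
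\end{proof}

\subsection{Basics of holomorphic spheres}\label{ss:basics}

Let $m=k+2$ and
\[
(M,\om)=\CP^2(\mu)\times T .
\]
Here $T$ is the quotient of $\C^k$ by a lattice, and $\CP^2(\mu)$ has the Fubini--Study form with lines of area $\mu$, so that the complement of a line is $B^4(\mu)$. All almost complex structures on $M$ are $\om$-tame, and $J_0$ is the standard integrable one. A {\bf sphere} is a parametrized $J$-holomorphic map $u:\CP^1\to M$. Its class is a multiple $e$ of the line class, called its {\bf degree}, and its area is $e\mu$. We use the following facts from \cite{MSa}.

\begin{itemize}
\item[(a)] (\S2.5) A nonconstant sphere is a holomorphic branched cover of a simple one. The injective points of a simple sphere are open and dense.
\item[(b)] (\S\S3.1--3.3, Appendix A.2) For a smooth path $J_s$ starting at $J_0$, the pairs $(s,u)$ with $u$ a simple $J_s$-sphere of degree $e$ are the zeros of a Fredholm section of index $2(m+3e)+1$. Where this section is transverse, they form an oriented manifold. For a $J_0$-sphere the linearized operator $D_u$ is complex linear, and it is onto because $u^*TM$ is generated by global sections. So the simple $J_0$-spheres form the boundary at $s=0$, which has the complex orientation up to one overall sign.
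\item[(c)] (Chapter 5) If $s_\nu\to s$, a sequence of $J_{s_\nu}$-spheres of degree $d\geq 1$ with one marked point has a subsequence that Gromov converges to a stable $J_s$-holomorphic map of total degree $d$ with one marked point.
\end{itemize}

Our marked point is always $t=0$. Its stabilizer $G$ consists of the maps $\phi(t)=\alpha t/(1+\beta t)$ with $\alpha\ne0$. This group has real dimension $4$ and acts freely on simple spheres. If $f(t)=t^q+O(t^{q+2})$ is holomorphic, then
\begin{equation}\label{eq:gauge}
f(\phi(t))=\alpha^qt^q-q\alpha^q\beta\,t^{q+1}+O(t^{q+2}).
\end{equation}
The same expansion shows that any germ vanishing to order exactly $q$ can be brought to the form $t^q+O(t^{q+2})$ by an element of $G$.

\section{The stabilized obstruction}

This section proves Proposition~\ref{prop:stab}. We fix $p,q,d$ and an embedding $\Phi$ as in its statement, together with a number $0<\lambda<1/q$. It suffices to show that $d\mu\ge pq\lambda$.

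\subsection{The setup}

Put $(\ell_1,\dots,\ell_m)=(q,p,pq,\dots,pq)$, so that the domain of $\Phi$ is $E(\ell_1/q,\dots,\ell_m/q)$, and define
\[
P(z)=\bigl(z_1^{\ell_1},\dots,z_m^{\ell_m}\bigr),\qquad \Omega=\bigl\{z\in\C^m \;\big|\; \pi|P(z)|^2\le\lambda\bigr\}.
\]
For $\eps>0$, let $\theta$ be the diffeomorphism of $\C^m$ with components
\[
\theta_i(z)=z_i\sqrt{\eps+\ell_i|z_i|^{2\ell_i-2}} .
\]
Then
\begin{equation}\label{eq:theta}
\theta^*\om_0=\eps\,\om_0+P^*\om_0 .
\end{equation}
Indeed, both sides are sums of rotation invariant forms on the coordinate planes, and both give area $\pi(\eps r^2+\ell_ir^{2\ell_i})$ to the disc of radius $r$ in the $i$th plane. In particular, $\theta^*\om_0$ tames the standard complex structure $\ii$. We choose $\eps$ so small that on the compact set $\Omega$
\[
\pi\sum_i\frac{|\theta_i(z)|^2}{\ell_i}=\pi|P(z)|^2+\pi\eps\sum_i\frac{|z_i|^2}{\ell_i}<\frac1q .
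\]
This says that $\theta(\Omega)$ lies in the domain of $\Phi$.

If the lattice defining $T$ is large enough, $\psi_1:=\Phi\circ\theta$ embeds a neighborhood of $\Omega$ into $M$. Let $K=\psi_1(\Omega)$ and $o=([0:0:1],0)\in M$. After composing with an element of $PU(3)\times T$, we may assume that $\psi_1(0)=o$.

\begin{proposition}\label{prop:persist}
There are an almost complex structure $J$ on $M$, equal to $(\psi_1)_*\ii$ on $K$, and a $J$-sphere $u$ of degree $d$ with $u(0)=o$, such that the first two components of $\psi_1^{-1}\circ u$ vanish at $0$ to orders at least $p$ and $q$.
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{prop:stab}, assuming Proposition~\ref{prop:persist}]
Let $\Sigma=u^{-1}(\operatorname{int}K)$. The map
\[
f=P\circ\psi_1^{-1}\circ u:\Sigma\longrightarrow B^{2m}(\lambda)
\]
is holomorphic and proper, and each of its components vanishes at $0$ to order at least $pq$. Lelong's inequality\footnote{Let $\sigma$ be the radial primitive of $\om_0$ and $\hat\sigma=\sigma/\pi|z|^2$. Then $d\hat\sigma$ is pulled back from the Fubini--Study form, so $f^*d\hat\sigma\ge0$ away from the zeros of $f$. For a regular value $\rho\in(0,\lambda)$ of $\pi|f|^2$, Stokes' theorem shows that $\{\pi|f|^2\le\rho\}$ has area $\rho\int_{\pi|f|^2=\rho}f^*\hat\sigma$, and that this integral is at least the sum of the orders of the zeros of $f$. Now let $\rho\to\lambda$.}
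gives $\int_\Sigma f^*\om_0\ge pq\lambda$. By tameness and \eqref{eq:theta},
\[
d\mu=\int_{\CP^1}u^*\om\;\ge\;\int_\Sigma u^*\om\;\ge\;\int_\Sigma f^*\om_0\;\ge\; pq\lambda .\qedhere
\]
\end{proof}

It remains to prove Proposition~\ref{prop:persist}. We do so by deforming the given $(p,q)$-curve.

\subsection{A path of good frames}

A {\bf frame} is an almost complex structure $J$ together with a $J$-holomorphic chart $\psi$ centered at $o$. We write $(z_1,\dots,z_m)=\psi^{-1}$. For a nonconstant $J$-sphere $u$ with $u(0)=o$, let $a(u)$ and $b(u)$ be the orders of vanishing of $z_1\circ u$ and $z_2\circ u$ at $0$; they may be infinite. The {\bf standard frame} $(J_0,\psi_0)$ uses the coordinates $z_1,z_2$ of \eqref{eq:node} and linear coordinates on $T$.

\begin{definition}
A sphere $u$ of degree $e\ge1$ with $u(0)=o$ is {\bf deep} if $a(u)\ge ep/d$ and $b(u)\ge eq/d$. A frame is {\bf good} if $b(u)=eq/d$ for every simple deep sphere $u$, where $e$ is its degree.
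\end{definition}

Since $p+q=3d$, a deep sphere has $b(u)=eq/d$ as soon as
\begin{equation}\label{eq:bezout}
a(u)+b(u)\le 3e .
\end{equation}

\begin{lemma}\label{lem:deep}
In a good frame, a deep sphere $u$ of degree at most $d$ is simple, has degree $d$, and has $b(u)=q$.
\end{lemma}

\begin{proof}
Write $u=v\circ\phi$, where $v$ is simple of degree $e$, and $\phi$ has degree $r$ and fixes $0$. Then $a(u)\le r\,a(v)$ and $b(u)\le r\,b(v)$, so $v$ is deep. Hence $eq/d=b(v)$ is an integer, and $d$ divides $e$ because $\gcd(d,q)=1$. Since $re\le d$, we get $e=d$ and $r=1$.
\end{proof}

\begin{lemma}\label{lem:standard}
The standard frame is good.
\end{lemma}

\begin{proof}
A simple deep $J_0$-sphere $u$ lies in $\CP^2\times\{0\}$. If its image is not $\Nn$, then the cubic form $XYZ-X^3-Y^3$ has $3e$ zeros along $u$, and \eqref{eq:node} gives \eqref{eq:bezout}. Otherwise $u$ is the normalization of $\Nn$, so $e=3$ and $\{a(u),b(u)\}=\{1,\infty\}$. Because $a(u)\ge3p/d>1$, we have $1=b(u)\ge 3q/d$. This is an equality since $d\le3q$.
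\end{proof}

\begin{lemma}\label{lem:generic}
There is a smooth path of good frames $(J_s,\psi_s)$, $0\le s\le1$, from the standard frame to one with chart $\psi_1$ and with $J_1=(\psi_1)_*\ii$ on $K$, such that the section in \S\ref{ss:basics}\,{\rm(b)} is transverse for $0\le s<1$.
\end{lemma}

\begin{proof}
{\bf Step 1.} {\it A path of frames.}
The germ $g=\psi_0^{-1}\circ\psi_1$ is joined to its linear part by the germs $g(sz)/s$. The real linear isomorphisms $A:\C^m\to T_oM$ for which $A_*\ii$ is tame form a connected set, namely a $GL(m,\C)$-bundle over the contractible space of tame complex structures on $T_oM$. This set contains $d\psi_0(0)$ and $d\psi_1(0)$.

Hence, on a small ball $U\subset\C^m$ about $0$, we can join $\psi_0$ to $\psi_1$ by embeddings $\psi_s:U\to K$ such that $\psi_s(0)=o$ and $\psi_s^*\om$ tames $\ii$. Using contractibility again and shrinking $U$, we extend the structures $(\psi_s)_*\ii$ to a path $J_s$ on $M$ that starts at $J_0$ and has $J_1=(\psi_1)_*\ii$ on $K$. From now on we perturb $J_s$ only for $s>0$ and only outside $K$.

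\medskip\noindent
{\bf Step 2.} {\it Jets can be varied freely.}
Let $u$ be a simple $J_s$-sphere. Since $\om$ is exact near $K$, there is a nonempty open set of injective points that $u$ maps outside $K$. It follows that
\[
L(\xi,\dot J)=D_u\xi+\tfrac12\,\dot J\circ du\circ\ii
\]
is onto, where $\xi$ is a section of $u^*TM$ and $\dot J$ is a variation of $J_s$ supported outside $K$. Indeed, as in \cite[Prop.~3.2.1]{MSa}, the image is closed, and an element of its annihilator vanishes on that open set and hence everywhere by unique continuation.

Now suppose that $u(0)=o$, and fix $r\geq 0$. Near $t=0$, in the chart $\psi_s$, we have $D_u=\bar\partial$ and $\dot J\circ du=0$. So $L$ induces an operator of the same form on the bundle $u^*TM\otimes\mathcal O(-(r+1)[0])$, whose sections we view as sections of $u^*TM$ divisible by $t^{r+1}$. The same argument shows that this operator is onto.

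Given a holomorphic $r$-jet at $0$, choose a section $\xi_0$ that has this jet and is holomorphic near $0$. Then $D_u\xi_0$ vanishes near $0$, so we can solve $L(\xi_1,\dot J)=-D_u\xi_0$ with $\xi_1$ divisible by $t^{r+1}$. The pair $(\xi_0+\xi_1,\dot J)$ lies in $\ker L$ and has the given jet. Thus the universal moduli space of simple spheres is a manifold, and the $r$-jet of $\psi_s^{-1}\circ u$ at $0$ is a submersion on it wherever $u(0)=o$.

\medskip\noindent
{\bf Step 3.} {\it Counting dimensions.}
Apply the Sard--Smale theorem, first to $J_1$ and then to the path with its endpoints fixed. For a generic choice, the section in \S\ref{ss:basics}\,(b) is transverse, and so are all conditions of the form
\[
u(0)=o,\qquad a(u)\ge a,\qquad b(u)\ge b
\]
on simple spheres of degree $e$, both for $s=1$ and for $s$ varying in $(0,1)$. These conditions have complex codimension $a+b+k$. If $a,b\geq 1$ and $a+b=3e+1$, their solutions therefore form manifolds of real dimension at most
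\[
2(m+3e)+1-2(3e+1+k)=3 .
\]
The four-dimensional group $G$ acts freely on these manifolds, so they are empty. Hence \eqref{eq:bezout} holds for all simple spheres when $s>0$, and these frames are good. The case $s=0$ is Lemma~\ref{lem:standard}.
\end{proof}

\subsection{Compactness}

Fix a path as in Lemma~\ref{lem:generic}. Let $\Zz$ be the set of pairs $(s,u)$, where $s\in[0,1]$ and $u$ is a $J_s$-sphere of degree $d$ such that, in the coordinates $\psi_s^{-1}$,
\begin{equation}\label{eq:Z}
u(0)=o,\qquad z_1\circ u=O(t^p),\qquad z_2\circ u=t^q+O(t^{q+2}).
\end{equation}
These spheres are deep, and hence simple by Lemma~\ref{lem:deep}. The last condition in \eqref{eq:Z} serves to fix the parametrization.

\begin{lemma}\label{lem:compact}
The set $\Zz$ is compact in the $C^\infty$ topology.
\end{lemma}

\begin{proof}
Take a sequence $(s_\nu,u_\nu)$ in $\Zz$. We may assume that $s_\nu\to s$ and that $u_\nu$ Gromov converges to a stable map $v$ with one marked point. The connected component of $v^{-1}(o)$ containing the marked point is either that point alone or a tree of constant spheres. It meets some nonconstant components $v_1,\dots,v_r$ of $v$, each in a single point, which we take to be $0$. Their degrees $e_i$ satisfy $\sum e_i\le d$.

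We claim that some $v_i$ is deep. If not, then
\[
w_i:=\min\bigl(q\,a(v_i),\;p\,b(v_i)\bigr)<pq\,\frac{e_i}{d}\qquad\text{for all } i.
\]
Choose $\kappa\in\C$ generically, so that $F=z_1^q+\kappa z_2^p$ vanishes along each $v_i$ at $0$ to order exactly $w_i$. On a small circle about $0$ in the domain of $v_i$, the function $F\circ v_i$ then has winding number $w_i$.

For large $\nu$, the corresponding $r$ circles in the domain of $u_\nu$ bound a region that contains the marked point and is mapped into the chart. On this region $F\circ u_\nu$, with $F$ taken in the chart $\psi_{s_\nu}$, is holomorphic. It has the same winding numbers $w_i$ on the boundary, and by \eqref{eq:Z} it has a zero of order at least $pq$. The argument principle gives
\[
pq\;\le\;\sum_i w_i\;<\;pq\sum_i\frac{e_i}{d}\;\le\; pq,
\]
which is absurd. This proves the claim.

By Lemma~\ref{lem:deep} the deep component has degree $d$, so every other component is constant. There are in fact no others: a tree with more than one vertex has two leaves, and a constant leaf is unstable when there is only one marked point. Thus $v$ is a single deep sphere with $b(v)=q$, and $u_\nu\circ\phi_\nu\to v$ in $C^\infty$ for some $\phi_\nu\in G$.

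Let $\alpha_\nu,\beta_\nu$ be the parameters of $\phi_\nu$. By \eqref{eq:gauge}, the numbers $\alpha_\nu^q$ have a nonzero limit and the $\beta_\nu$ converge. So a subsequence of $\phi_\nu$ converges in $G$, and the corresponding pairs $(s_\nu,u_\nu)$ converge in $\Zz$.
\end{proof}

\subsection{The degree argument}

\begin{proof}[Proof of Proposition~\ref{prop:persist}]
We must show that $\Zz$ has a point with $s=1$. Suppose that it does not.

Let $\Ww$ be the space of pairs $(s,u)$, where $0\le s<1$ and $u$ is a simple $J_s$-sphere of degree $d$ with $u(0)\in\psi_s(U)$. This is an oriented manifold of dimension $2(m+3d)+1$, whose boundary $\Ww_0$ is the part where $s=0$. Define a smooth map
\[
\ev:\Ww\longrightarrow\C^p\times\C^{q+2}\times\C^k=\C^{m+3d}
\]
by listing the first $p$ Taylor coefficients of $z_1\circ u$ at $0$, the first $q+2$ of $z_2\circ u$, and the values of $z_3,\dots,z_m$ at $u(0)$. Then $\Zz=\ev^{-1}(y)$ for the point $y$ specified by \eqref{eq:Z}. By Lemma~\ref{lem:compact}, $\Zz$ has an open neighborhood $V\subset\Ww$ with compact closure. The compact set $\ev(\overline V\smallsetminus V)$ misses $y$.

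A point of $\Ww_0$ consists of a point of $T$ near $0$ and three polynomials $X,Y,Z$ of degree at most $d$, normalized by $Z(0)=1$. So $\Ww_0$ is an open subset of $\C^{m+3d}$, and $\ev_0:=\ev|_{\Ww_0}$ is holomorphic. The fiber $\ev_0^{-1}(y)$ is a compact analytic set, and hence finite. It is nonempty because it contains a reparametrization of the given $(p,q)$-curve. A holomorphic map between manifolds of equal dimension is open near an isolated point of a fiber, so $\ev_0(V\cap\Ww_0)$ contains a neighborhood of $y$.

By Sard's theorem we can therefore choose a point
\[
y'\in\ev_0(V\cap\Ww_0),\qquad y'\notin\ev(\overline V\smallsetminus V),
\]
that is a regular value of both $\ev$ and $\ev_0$. Then $V\cap\ev^{-1}(y')$ is a compact oriented $1$-manifold with nonempty boundary $V\cap\ev_0^{-1}(y')$. Since $\ev_0$ is holomorphic, all the boundary points have the same sign. But their signs must sum to zero, a contradiction.
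\end{proof}

This completes the proof of Proposition~\ref{prop:stab}, and with it the proof of Theorem~\ref{thm:main}.

\begin{remark}
Starting the recursion in the proof of Proposition~\ref{prop:curves} from the solution $(-1,t,-t^2)$ gives $(p,q)$-curves with $(q,d,p)=(1,2,5)$, $(2,5,13)$, $(5,13,34),\dots$. These triples also satisfy \eqref{eq:num}. So the same argument recovers the lower bounds of \cite{CGH} at the corners $x=5,\frac{13}{2},\frac{34}{5},\dots$ of the Fibonacci staircase. It does not produce the dense set of curves that \cite{MSi3} uses to treat all $x\ge\tau^4$.\hfill$\Diamond$
\end{remark}

\begin{thebibliography}{CGHM}

\bibitem[CM]{CM} K. Cieliebak and K. Mohnke, Symplectic hypersurfaces and transversality in Gromov--Witten theory, {\it J. Symplectic Geom.} {\bf 5} (2007), 281--356.

\bibitem[CGH]{CGH} D. Cristofaro-Gardiner and R. Hind, Symplectic embeddings of products, {\it Comment. Math. Helv.} {\bf 93} (2018), 1--32.

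\bibitem[CGHM]{CGHM} D. Cristofaro-Gardiner, R. Hind and D. McDuff, The ghost stairs stabilize to sharp symplectic embedding obstructions, {\it J. Topol.} {\bf 11} (2018), 309--378; arXiv:1702.03607.

\bibitem[G]{G} M. Gromov, Pseudo holomorphic curves in symplectic manifolds, {\it Invent. Math.} {\bf 82} (1985), 307--347.

\bibitem[Hi]{Hi} R. Hind, Some optimal embeddings of symplectic ellipsoids, {\it J. Topol.} {\bf 8} (2015), 871--883.

\bibitem[HK]{HK} R. Hind and E. Kerman, New obstructions to symplectic embeddings, {\it Invent. Math.} {\bf 196} (2014), 383--452.

\bibitem[KV]{KV} J. Koll\'ar and D. Villalobos-Paz, Cubic surfaces with infinite, discrete automorphism group, arXiv:2410.03934.

\bibitem[MSa]{MSa} D. McDuff and D. Salamon, {\it $J$-holomorphic Curves and Symplectic Topology}, second edition, Amer. Math. Soc. Colloq. Publ. {\bf 52}, 2012.

\bibitem[MSc]{MSc} D. McDuff and F. Schlenk, The embedding capacity of 4-dimensional symplectic ellipsoids, {\it Ann. of Math.} (2) {\bf 175} (2012), 1191--1282.

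\bibitem[MSi1]{MSi1} D. McDuff and K. Siegel, Ellipsoidal superpotentials and singular curve counts, arXiv:2308.07542.

\bibitem[MSi2]{MSi2} D. McDuff and K. Siegel, Singular algebraic curves and infinite symplectic staircases, arXiv:2404.14702.

\bibitem[MSi3]{MSi3} D. McDuff and K. Siegel, Sesquicuspidal curves, scattering diagrams, and symplectic nonsqueezing, arXiv:2412.00561.

\bibitem[Mo]{Mo} L. J. Mordell, The congruence $ax^3+by^3+c\equiv0\pmod{xy}$, and integer solutions of cubic equations in three variables, {\it Acta Math.} {\bf 88} (1952), 77--83.

\bibitem[O]{O} S. Yu. Orevkov, On rational cuspidal curves, {\it Math. Ann.} {\bf 324} (2002), 657--673.

\bibitem[PV]{PV} A. Pelayo and S. V\~u Ng\d{o}c, Hofer's question on intermediate symplectic capacities, {\it Proc. London Math. Soc.} {\bf 110} (2015), 787--804.

\bibitem[Si]{Si} K. Siegel, Lectures on stabilized ellipsoid embeddings, arXiv:2511.12925.

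\end{thebibliography}

\end{document}
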